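\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\om}{\omega}
\newcommand{\sq}{\subseteq}
\newcommand{\res}{{\restriction}}
\newcommand{\we}{{}^\frown}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}

\begin{document}

\title{Borel posets without Borel linked covers\\ have no countable basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every finite $n\ge2$ we construct continuum many Borel posets which are
not countable unions of Borel $n$-linked sets, and no two of which admit a
common obstruction. This answers a question of He, Ma, and Peng in the
negative. For covers by Borel centered sets, we show that no finite list of
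obstructions suffices, and that no countable list suffices if $V=L$.
\end{abstract}

\section*{Notation}

A \emph{Borel poset} is a standard Borel space with a Borel partial order.
A finite non-empty subset of a poset is \emph{compatible} if it has a lower
bound in the poset, and \emph{incompatible} otherwise. A set is
\emph{$n$-linked} if it has no incompatible subset of size $\le n$. It is
\emph{centered} if it is $n$-linked for all $n$. A poset is
\emph{$\sigma$-centered} if it is a countable union of centered sets, not
necessarily Borel.

Let $2\le n<\om$. We call a Borel poset \emph{$n$-coverable} if it is a
countable union of Borel $n$-linked sets, and \emph{$\om$-coverable} if it
is a countable union of Borel centered sets.

For Borel posets $Q$ and $P$, write $Q\to P$ if some Borel map $h:Q\to P$
\emph{preserves finite incompatibility}, that is, sends incompatible sets to
incompatible sets. The $h$-preimage of an $n$-linked set is then $n$-linked,
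and the $h$-preimage of a centered set is centered.

\begin{definition}
Let $2\le n\le\om$. A Borel poset $Q$ is an \emph{$n$-obstruction} for $P$ if
$Q\to P$ and $Q$ is not $n$-coverable. An \emph{$n$-basis} is a family of
Borel posets which contains an $n$-obstruction for every Borel poset that is
not $n$-coverable.
\end{definition}

We identify $n$ with $\{0,\dots,n-1\}$. The \emph{cone} $[s]$ is the set of
all infinite sequences extending a finite sequence $s$. For distinct
$x,y\in2^\om$, let $x\wedge y$ (the \emph{meet}) be their longest common
initial segment, and let $\Delta(x,y)$ be its length. By $\pr$ we denote the
projection to the first coordinate.

\section*{Introduction}

By a theorem of Harrington, Marker, and Shelah \cite{hms}, the only thing that
can prevent a Borel poset from being a countable union of Borel chains is a
perfect set of pairwise incomparable elements. He, Ma, and Peng
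\cite[Question~1]{hmp} ask whether the chain conditions used in forcing behave
similarly. In our terms their question reads: \emph{given $2\le n\le\om$, is
there a countable $n$-basis, and in particular a one-element $n$-basis?}

They prove that a single poset, introduced by Xiao \cite{xiao}, suffices for
those $P$ in which compatibility of $n$-tuples is a Borel relation
\cite[Theorems A and B]{hmp}. (For $n=\om$ this is required in all finite
arities.) In an arbitrary Borel poset compatibility is only analytic, and
\cite[Example~4.9]{hmp} shows that Xiao's posets then do not suffice. This
does not exclude a different least obstruction, or a countable list of them.

We show that for finite $n$ the answer is negative, and that a basis must be
as large as possible.\footnote{Up to Borel isomorphism there are only
continuum many Borel posets.}

\begin{theorem}[The main theorem]\label{main}
Let $2\le n<\om$. There are $\sigma$-centered Borel posets $P_\theta$, where
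$\theta\sq\{3,4,5,\dots\}$, such that
\begin{enumerate}
\item[\rm(I)] no $P_\theta$ is $n$-coverable;
\item[\rm(II)] if $\theta\ne\theta'$ and $Q$ is a Borel poset with
$Q\to P_\theta$ and $Q\to P_{\theta'}$, then $Q$ is $n$-coverable.
\end{enumerate}
Consequently every $n$-basis has at least $2^{\aleph_0}$ elements.
\end{theorem}

For centered covers we obtain the following.

\begin{theorem}\label{cent}
There is no finite $\om$-basis. If $V=L$ then there is no countable
$\om$-basis.
\end{theorem}

Thus none of the covering properties has a least obstruction, and for none of
them does ZFC prove that a countable basis exists. One point is not decided
here: whether a countably infinite $\om$-basis can exist in some other model
of ZFC.

The proof of Theorem~\ref{main} rests on the fact that an obstruction has to
contain lower bounds for many finite sets, and these lower bounds have to be
mapped somewhere too. We arrange that their images reveal which splitting
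patterns of finite subsets of $2^\om$ are allowed in $P_\theta$. The patterns
are of the kind considered by Blass \cite{blass}, and we make them code cycles
of prescribed lengths. Borel covers are excluded by the classical diagonal
construction of inseparable coanalytic sets, together with the Baire category
argument familiar from the graph $G_0$ of \cite{kst}. The second part of
Theorem~\ref{cent} is a complexity computation. Todor\v cevi\'c and
Vidny\'anszky \cite{tv} used this way of refuting basis theorems one
projective level lower.

\section{Prescribing compatibility}

We begin with a general way to produce Borel posets.

\begin{lemma}\label{poset}
Let $X$ be a Polish space and $T$ a non-empty countable set. Suppose that a
non-empty set $A(x)\sq T$ is given for each $x\in X$, and that
$\{x:t\in A(x)\}$ is analytic for each $t\in T$. Then there is a Borel poset
$P$, the disjoint union of $X$ and Borel sets $P^t$, $t\in T$, with the
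following property. If we put $A(p)=\{t\}$ for $p\in P^t$, then for every
finite non-empty $F\sq P$
\begin{equation}\label{star}
F\text{ is compatible}\iff\bigcap_{p\in F}A(p)\ne\emptyset.
\end{equation}
\end{lemma}

\begin{proof}
Choose closed sets $C_t\sq X\times\om^\om$ with $\pr C_t=\{x:t\in A(x)\}$.
Let $P^t$ consist of the pairs $(t,c)$, where $c$ is a finite subset of $C_t$.
Order $X$ by equality, and put
\[
(t,c)\le(t',c')\iff t=t'\text{ and }c\supseteq c',\qquad
(t,c)\le x\iff x\in\pr c,
\]
with no other relations. This is a Borel partial order.

If $p\le q$ then $\emptyset\ne A(p)\sq A(q)$, which gives the implication from
left to right in \eqref{star}. Conversely, let $t$ belong to the intersection.
Take the union of all $c$ with $(t,c)\in F$, and add to it one pair
$(x,u)\in C_t$ for each $x\in F\cap X$. If $c^*$ is the resulting set, then
$(t,c^*)$ is a lower bound of $F$.
\end{proof}

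By \eqref{star}, each set $\{p\in P:t\in A(p)\}$ is centered. Hence $P$ is
$\sigma$-centered, and each $P^t$ is a Borel centered set.

The sets $A(x)$ will be defined by means of the next function, which is fixed
for the rest of the paper.

\begin{lemma}[Folklore]\label{diag}
There is a partial function $\Phi$ from $2^\om$ to $\om$, with coanalytic
graph, such that every Borel $g:2^\om\to\om$ satisfies $g(w)=\Phi(w)$ for some
$w\in\operatorname{dom}\Phi$.
\end{lemma}

\begin{proof}
Let $U\sq2^\om\times(2^\om\times\om)$ be a coanalytic set universal for the
coanalytic subsets of $2^\om\times\om$. By Kond\^o's uniformization theorem
\cite[36.14]{kec}, the set $\{(w,i):(w,w,i)\in U\}$ is uniformized by a
function $\Phi$ with coanalytic graph. If $U_w$ is the graph of $g$, then
$g(w)$ is the only $i$ with $(w,w,i)\in U$. So $\Phi(w)=g(w)$.
\end{proof}

\section{The patterns}

A \emph{triple} is a three-element set $\tau\sq2^\om$. Two of its three pairs
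have the same meet, which we call the \emph{root} of $\tau$. The meet of the
third pair properly extends the root. Let $\lo\tau<\hi\tau$ be the lengths of
these two meets. Two triples $\tau,\tau'$ \emph{cross} if
\[
\lo\tau<\lo\tau'<\hi\tau<\hi\tau',
\]
or the same holds with $\tau$ and $\tau'$ interchanged.

\begin{definition}
Let $k\ge3$. A \emph{$k$-system} is a family of $2k$ triples with pairwise
incomparable roots, on which the crossing relation is the disjoint union of
two cycles of length $k$. Its \emph{support} is the union of the triples, a
set of $6k$ points. A $k$-system is a \emph{$k$-comb} if the meets
$x\wedge y$, for $x$ and $y$ in different triples of the system, are pairwise
comparable.
\end{definition}

\begin{lemma}\label{anti}
If the support of an $l$-comb includes the support of a $k$-system, then
$k=l$.
\end{lemma}

\begin{proof}
Let $Z$ be the support of the comb. Call a triple $\tau\sq Z$ \emph{mixed} if
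it is not a member of the comb. At most one of the three pairs in a mixed
triple lies within a single member of the comb. As the root is the meet of two
of the pairs, it is the meet of two points from different members. So the
roots of mixed triples are pairwise comparable.

It follows that the $k$-system contains at most one mixed triple, and one of
its two cycles consists entirely of members of the comb. But a disjoint union
of $l$-cycles contains a $k$-cycle only if $k=l$.
\end{proof}

A \emph{doubled $k$-comb} is an array of $12k$ distinct points $y_i^a\in2^\om$
($i<6k$, $a<2$) such that $\{y^0_i:i<6k\}$ is the support of a $k$-comb and
\begin{equation}\label{twin}
\Delta(y_i^0,y_i^1)>\Delta(y_j^0,y_m^0)\quad\text{for all $i$ and all $j\ne m$}.
\end{equation}
In this case $y_j^a\wedge y_m^b=y_j^0\wedge y_m^0$ whenever $j\ne m$ and
$a,b<2$.

\begin{definition}
Let $\theta\sq\{3,4,5,\dots\}$. A \emph{$\theta$-set} is either a cone in
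$2^\om$, or a set of the form $\bigcup_{z\in Z}[z\res d]$, where $d\in\om$ and
$Z$ is the support of an $l$-comb for some $l\in\theta$.
\end{definition}

\begin{lemma}\label{test}
Let $(y_i^a)$ be a doubled $k$-comb.
\begin{enumerate}
\item[\rm(a)] If $k\in\theta$, then some $\theta$-set contains all the points
$y_i^0$ and none of the points $y_i^1$.
\item[\rm(b)] If some $\theta$-set contains exactly one of $y_i^0,y_i^1$ for
each $i$, then $k\in\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\bigcup_i[y_i^0\res d]$ for a sufficiently large $d$.

(b) Let $U$ be such a set, and let $u_i$ be the point of the $i$th pair which
belongs to $U$. The points $u_i$ have the same meets as the points $y^0_i$, so
they form the support of a $k$-system.

Suppose that $u_i\in[s]\sq U$. Then $[s]$ omits the other point of the $i$th
pair, so by \eqref{twin} the sequence $s$ is longer than every meet
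$u_j\wedge u_m$. In particular $U$ is not a single cone. Hence
$U=\bigcup_{z\in Z}[z\res d]$, where $Z$ is the support of an $l$-comb,
$l\in\theta$, and $d>\Delta(u_j,u_m)$ for all $j\ne m$.

Pick $z_i\in Z$ with $z_i\res d=u_i\res d$. The points $z_i$ are distinct and
have the same meets as the points $u_i$. So they too form the support of a
$k$-system, and $k=l$ by Lemma~\ref{anti}.
\end{proof}

\section{Simultaneous splitting}

Doubled combs occur in every uncountable subset of $2^\om$. We need to find
them in two such sets at once.

\begin{lemma}\label{split}
Let $\Gamma$ be an uncountable set, let $w,w':\Gamma\to2^\om$ be injections,
and let $k\ge3$. There are $\gamma_i^a\in\Gamma$ $(i<6k,\ a<2)$ such that both
$(w(\gamma_i^a))$ and $(w'(\gamma_i^a))$ are doubled $k$-combs.
\end{lemma}

\begin{proof}
For $s,s'\in2^{<\om}$ put
$\Gamma(s,s')=\{\gamma:w(\gamma)\in[s],\ w'(\gamma)\in[s']\}$. Call $(s,s')$ a
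\emph{cell} if this set is uncountable. Call $\gamma$ \emph{typical} if it
belongs to no countable set of the form $\Gamma(s,s')$. All but countably many
$\gamma$ are typical.

Given a cell and a number $N$, we \emph{split the cell beyond $N$} as follows.
First extend it to a cell $(s,s')$ with both lengths at least $N$. Then take
distinct typical $\gamma_0,\gamma_1\in\Gamma(s,s')$, and form the two cells
$(w(\gamma_a)\res d,\,w'(\gamma_a)\res d)$, $a<2$, where $d$ exceeds both
\[
\Delta(w(\gamma_0),w(\gamma_1))\quad\text{and}\quad
\Delta(w'(\gamma_0),w'(\gamma_1)).
\]
These two numbers are the \emph{levels} of the splitting in the first and the
second coordinate. Both are at least $N$.

We start with the cell $(\emptyset,\emptyset)$ and make finitely many
splittings. Each replaces one current cell by two, and is made beyond a number
greater than the lengths of all sequences used earlier. So in each coordinate
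the levels strictly increase with time.

\medskip
\textbf{\textit{Step 1.}} Make $2k-1$ splittings, applying each one after the
first to a cell produced by the preceding splitting. Denote the resulting $2k$
cells by $c_{e,j}$, where $e<2$ and $j<k$.

\medskip
\textbf{\textit{Step 2.}} Make $4k$ splittings, numbered $0,\dots,4k-1$. Assign
to $c_{e,j}$ the two numbers
\[
2ke+2j\qquad\text{and}\qquad 2ke+\big((2j+3)\bmod 2k\big).
\]
These pairs partition $\{0,\dots,4k-1\}$. At the smaller of the two numbers we
split $c_{e,j}$. At the larger we split one of the two cells obtained from it.

\medskip
\textbf{\textit{Step 3.}} There are now $6k$ cells. For each $i<6k$, split the
$i$th of them once more, and let $\gamma_i^0,\gamma_i^1$ be the two elements
of $\Gamma$ used in this splitting.

\medskip
Let us check the conclusion for $w$; the argument for $w'$ is identical. The
three points $w(\gamma_i^0)$ which descend from $c_{e,j}$ form a triple
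$\tau_{e,j}$. Its root extends the first component of $c_{e,j}$, so the roots
are pairwise incomparable. The meets of points from different triples are
those created in Step~1, and they form a chain.

The numbers $\lo\tau_{e,j}$ and $\hi\tau_{e,j}$ are the levels of the two
splittings assigned to $c_{e,j}$. Hence two triples cross exactly when the
assigned pairs of numbers interleave. This never happens for different values
of $e$. For a fixed $e$, place the residues modulo $2k$ on a circle and view
the $j$th pair as the chord from $2j$ to $2j+3$. Two pairs interleave exactly
when their chords intersect. On one side of the $j$th chord lie just the two
points $2j+1$ and $2j+2$. They are endpoints of the chords $j-1$ and $j+1$
modulo $k$, which are distinct since $k\ge3$. So the $j$th chord intersects
these two chords and no others.

Thus the triples form a $k$-comb. Finally \eqref{twin} holds because Step~3
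comes last.
\end{proof}

\section{The posets}

Fix $2\le n<\om$, and let $X=n^\om\times2^\om$. The \emph{index} of a point
$x=(v,w)\in X$ is $w$. If $\Phi(w)$ is defined, then the \emph{color} of $x$
is the number $v(\Phi(w))<n$. Otherwise $x$ has no color. A \emph{block} is a
set of $n$ points of $X$ with the same index, one of each color.

\begin{definition}
Let $T_\theta$ be the set of all functions $t:2^\om\to n$ for which there is a
$\theta$-set $U$ such that $t$ is constant on $U$ and constant on
$2^\om\setminus U$. For $x=(v,w)\in X$ put
\[
A_\theta(x)=\{t\in T_\theta: x\text{ does not have color }t(w)\}.
\]
Let $P_\theta$ be the poset which Lemma~\ref{poset} yields from $X$,
$T_\theta$, and $A_\theta$.
\end{definition}

The hypotheses of that lemma are satisfied. The set $T_\theta$ is countable
because $\theta$-sets are clopen. It contains the constant functions, so
$A_\theta(x)\ne\emptyset$. For a fixed $t$, the statement
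$t\notin A_\theta(v,w)$ is equivalent to
$\exists i\,(\Phi(w)=i\text{ and }v(i)=t(w))$, which is coanalytic. Thus
$P_\theta$ is a $\sigma$-centered Borel poset.

\begin{lemma}\label{block}
In the poset $P_\theta$:
\begin{enumerate}
\item[\rm(a)] a non-empty set $F\sq X$ of size $\le n$ is incompatible iff it
is a block;
\item[\rm(b)] for each $w$, the set $X_w$ of all points with index $w$ is the
union of two Borel centered sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $F$ be a block with index $w$. For every $t\in T_\theta$ some $x\in F$
has color $t(w)$, so $F$ is incompatible by \eqref{star}.

Now let $F$ not be a block. If some color $j<n$ does not occur in $F$, then
the constant function $j$ belongs to $A_\theta(x)$ for all $x\in F$. Otherwise
$F=\{x_0,\dots,x_{n-1}\}$, where $x_j$ has color $j$, and the indices are not
all equal. Choose $i,j$ and a cone which contains the index of $x_i$ but not
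that of $x_j$. Let $t$ be equal to $j$ on this cone and to $i$ off it. If the
index of $x_m$ is in the cone then $m\ne j$, and if not then $m\ne i$. So
$t\in A_\theta(x_m)$ for all $m$, and $F$ is compatible.

(b) For $j=0,1$ take the set of all $x\in X_w$ which do not have color $j$.
As $w$ is fixed, this set is clopen in $X_w$. The constant function $j$
witnesses that it is centered.
\end{proof}

\emph{We now prove} (I) \emph{of Theorem~\ref{main}.} Suppose towards a
contradiction that $X=\bigcup_mB_m$, where the sets $B_m$ are Borel and
$n$-linked in $P_\theta$. By the Baire category theorem, for every $w$ there
is a pair $(m,s)\in\om\times n^{<\om}$ such that $\{v:(v,w)\in B_m\}$ is
comeager in $[s]$. For each pair, the set of $w$ for which this holds is Borel
\cite[16.1]{kec}. Let $(m_w,s_w)$ be the first suitable pair in a fixed
enumeration. Then the length of $s_w$ is a Borel function of $w$.

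By Lemma~\ref{diag} there is $w$ such that $\Phi(w)$ is the length of $s_w$.
For each $j<n$, comeager many $z\in n^\om$ satisfy
$(s_w\we j\we z,\,w)\in B_{m_w}$. Take one $z$ which works for all $j$. The
point $(s_w\we j\we z,\,w)$ has color $j$, so $B_{m_w}$ includes a block. This
contradicts Lemma~\ref{block}(a).

\section{No common obstruction}

To prove (II), suppose that a Borel poset $Q$ is not $n$-coverable, and that
Borel maps $h:Q\to P_\theta$ and $h':Q\to P_{\theta'}$ preserve finite
incompatibility. By symmetry it is enough to show that $\theta\sq\theta'$.

\subsection*{\textit{Uncountably many blocks}}

By recursion on $\xi<\om_1$ we choose incompatible $n$-element sets
$F_\xi\sq Q$ such that $h[F_\xi]$ and $h'[F_\xi]$ are blocks. Their indices
will be denoted by $w(\xi)$ and $w'(\xi)$, and we make sure that both
$w$ and $w'$ are injective.

At stage $\xi$ consider the set
\[
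N=h^{-1}\Big[(P_\theta\setminus X)\cup\bigcup_{\eta<\xi}X_{w(\eta)}\Big]\ \cup\
h'^{-1}\Big[(P_{\theta'}\setminus X)\cup\bigcup_{\eta<\xi}X_{w'(\eta)}\Big].
\]
By the remark after Lemma~\ref{poset} and by Lemma~\ref{block}(b), each of the
two sets in brackets is a countable union of Borel centered sets. Hence so is
$N$. Since $Q$ is not $n$-coverable, the Borel set $Q\setminus N$ has an
incompatible subset $F_\xi$ of size $\le n$. Both images of $F_\xi$ are
incompatible subsets of $X$, so they are blocks by Lemma~\ref{block}(a). In
particular $|F_\xi|=n$. The indices are new by the definition of $N$.

Write $F_\xi=\{q(\xi,j):j<n\}$, where $h(q(\xi,j))$ has color $j$. There is a
permutation $\pi_\xi$ of $n$ such that $h'(q(\xi,j))$ has color $\pi_\xi(j)$
for all $j$. Fix an uncountable set $\Gamma\sq\om_1$ on which $\pi_\xi$ is
equal to a single permutation $\pi$.

\subsection*{\textit{Transfer of a pattern}}

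Let $k\in\theta$. Apply Lemma~\ref{split} to $\Gamma,w,w',k$ to get ordinals
$\gamma_i^a\in\Gamma$. By Lemma~\ref{test}(a) there is $t\in T_\theta$ with
\[
t(w(\gamma_i^a))=a\qquad\text{for all $i<6k$ and $a<2$}.
\]
Remove the element $q(\gamma_i^a,a)$ from each set $F_{\gamma_i^a}$, and
collect what remains:
\[
G=\{q(\gamma_i^a,j): i<6k,\ a<2,\ j<n,\ j\ne a\}.
\]
Then $t\in A_\theta(h(q))$ for every $q\in G$. So $h[G]$ is compatible, and
therefore $G$ has a lower bound $r\in Q$. Choose any
$t'\in A_{\theta'}(h'(r))$.

Fix $i$ and $a$, and let $q=q(\gamma_i^a,a)$. The element $r$ is below all
members of the incompatible set $F_{\gamma_i^a}$ other than $q$. Hence
$\{r,q\}$ is incompatible, and so is $\{h'(r),h'(q)\}$. By \eqref{star} we
have $t'\notin A_{\theta'}(h'(q))$. Since $h'(q)$ has index $w'(\gamma_i^a)$
and color $\pi(a)$, this means that
\[
t'(w'(\gamma_i^a))=\pi(a).
\]

Let $U$ be a $\theta'$-set such that $t'$ is constant on $U$ and on its
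complement. As $\pi(0)\ne\pi(1)$, the set $U$ contains exactly one point from
each pair of the doubled $k$-comb $(w'(\gamma_i^a))$. Lemma~\ref{test}(b) now
gives $k\in\theta'$. This proves (II).

By (I), an $n$-basis contains an $n$-obstruction for each $P_\theta$. By (II),
these obstructions are pairwise distinct.

\hfill$\square$ (Theorem~\ref{main})

\section{Centered covers}

The preceding argument needs a bound on the size of the incompatible sets
$F_\xi$, and an $\om$-obstruction provides none. So we use other posets for
Theorem~\ref{cent}.

\subsection*{\textit{No finite basis}}

For $2\le k<\om$, let $W_k$ be the poset which Lemma~\ref{poset} yields from
$X=2^\om$, $T=k$, and
\[
A(w)=\{t<k:(w,t)\text{ is not in the graph of }\Phi\}.
\]
Then $W_k$ is the union of $k$ centered sets.\footnote{Compare
\cite[Example~4.9]{hmp}, a union of two centered sets which is not
$2$-coverable.} Each $A(w)$ omits at most one element of $k$, so $X$ is
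$(k-1)$-linked. Hence $W_k$ is also a finite union of Borel $(k-1)$-linked
sets.

\emph{The poset $W_k$ is not $\om$-coverable.} Otherwise $X$ can be
partitioned into Borel centered sets $B_m$, $m\in\om$. By \eqref{star}, for
each $m$ there is a value $t_m<k$ which $\Phi$ does not take on $B_m$. The
Borel function equal to $t_m$ on $B_m$ contradicts Lemma~\ref{diag}.

\emph{If $k<l$, $Q\to W_k$, and $Q\to W_l$, then $Q$ is $\om$-coverable.}
Indeed, by the second map $Q$ is a finite union of Borel $k$-linked sets. So
it suffices to show that every minimal incompatible set $F\sq Q$ has size
$\le k$. For $q\in F$ let $r_q$ be a lower bound of $F\setminus\{q\}$. The
elements $r_q$ are pairwise incompatible. By the first map $Q$ is the union of
$k$ centered sets, so $|F|\le k$.

Thus an $\om$-basis contains a different poset for each $k$, and is infinite.

\subsection*{\textit{No countable basis if $V=L$}}

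Assume $V=L$. Then $2^\om$ has a wellordering $\prec$ of type $\om_1$ such that
the class $\bS^1_2$ is closed under the bounded quantifier
$\forall y'\prec y$; see \cite[5A and 8F]{mos}. Fix a set $B\sq2^\om$ which is
$\bP^1_3$ but not $\bS^1_3$, and a $\bS^1_2$ set $E\sq2^\om\times2^\om$ with
$B=\{z:\forall y\ (z,y)\in E\}$. The set
\[
D=\{(z,y):\forall y'\prec y\ \ (z,y')\in E\}
\]
is $\bS^1_2$. Its section $D_z$ is all of $2^\om$ if $z\in B$, and is countable
otherwise. Let $Y=2^\om\times\om^\om$. By Kond\^o's theorem $D$ is the
one-to-one projection of a coanalytic set $C\sq2^\om\times Y$. Thus $C_z$ is
uncountable iff $z\in B$.

Let $K\sq2^\om\times Y\times\om^\om$ be a closed set which projects onto the
complement of $C$. Let $S$ be the standard Borel space of all pairs $(a,b)$ of
finite sets $a\sq Y$ and $b\sq Y\times\om^\om$, ordered by reverse inclusion in
both coordinates. Consider the Borel posets
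\[
R_z=\{(a,b)\in S: b\sq K_z\text{ and }|a\setminus\pr b|\le1\}.
\]
A finite subset of $R_z$ is compatible iff the union of its first coordinates
contains at most one point of $C_z$.

If $C_z$ is uncountable, then the elements $(\{y\},\emptyset)$, $y\in C_z$, are
pairwise incompatible, so $R_z$ is not $\om$-coverable. If $C_z$ is countable,
then the sets $\{(a,b)\in R_z:a\cap C_z=e\}$, for $e\sq C_z$ with $|e|\le1$,
form a countable cover by Borel centered sets. Therefore
\[
z\in B\iff R_z\text{ is not $\om$-coverable}.
\]

\emph{For each Borel poset $Q$, the set $\{z:Q\to R_z\}$ is $\bS^1_3$.} To see
this, let $H\sq2^\om\times(Q\times S)$ be an analytic set universal for the
analytic subsets of $Q\times S$. A function with analytic graph is Borel
\cite[14.12]{kec}. So $Q\to R_z$ holds iff there is $c\in2^\om$ such that
\begin{enumerate}
\item[(i)] $H_c$ is the graph of a function from all of $Q$ into $R_z$;
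\item[(ii)] whenever $(q_0,p_0),\dots,(q_m,p_m)\in H_c$ and
$\{p_0,\dots,p_m\}$ is compatible in $R_z$, the set $\{q_0,\dots,q_m\}$ is
compatible in $Q$.
\end{enumerate}
Membership in $R_z$ is Borel and compatibility in $R_z$ is analytic, uniformly
in $z$. Hence both conditions are $\bP^1_2$ in $(c,z)$, as required.

Suppose finally that there is a countable $\om$-basis. Discard its
$\om$-coverable members, and enumerate the rest as $Q_i$, $i\in\om$. Then
$B=\bigcup_i\{z:Q_i\to R_z\}$ is $\bS^1_3$, contrary to the choice of $B$.

\hfill$\square$ (Theorem~\ref{cent})

\end{document}
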